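\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.1cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{On the Navier--Stokes equations in distorted pipes under convective and zero-gradient outflow conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study viscous incompressible flow in two- and three-dimensional Lipschitz pipes with no-slip walls, when the outlet carries the convective condition $\partial_tu+U\partial_nu=0$ or the zero-gradient condition $\partial_nu=0$. Neither condition involves the pressure, and neither closes the energy balance. We prove that both problems are locally well posed for data of any size. As the outlet recedes, solutions of the convective problem converge to the flow in the infinite pipe for as long as that flow is regular, hence on every bounded time interval in two dimensions. If the outlet section is long enough, small steady flows exist and are exponentially stable under both conditions. The proofs rest on a divergence-preserving extension of the boundary operator, which turns the problem into a Dirichlet problem coupled with a transport equation.
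\end{abstract}

\section{Introduction and presentation of the problem}
Flows through pipes and channels are computed in bounded regions, so that part of the boundary is an artificial section through which the fluid leaves. Two of the conditions most often imposed there involve only the velocity. They are the \emph{convective} condition $\partial_tu+U\partial_nu=0$, with a constant speed $U>0$, and the \emph{zero-gradient} condition $\partial_nu=0$; see \cite{FP,OS,Or,PMR}. The lack of a theory for such conditions in incompressible flow is an old concern, see the surveys \cite{Gr,SG}. We show that both define well-posed problems in the following domains. Throughout, $d\in\{2,3\}$ and $x=(y,z)\in\R^{d-1}\times\R$.

\begin{definition}
A Lipschitz domain $\Omega^\infty\subset\R^d$ is an \textbf{admissible pipe} if there is a bounded Lipschitz domain $\Sigma\subset\R^{d-1}$ such that
\[
Z:=\Sigma\times(0,\infty)\subset\Omega^\infty,\qquad \partial\Sigma\times(0,\infty)\subset\partial\Omega^\infty,\qquad \Omega^\infty\setminus Z\ \text{is bounded}.
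\]
For $0<\ell<\infty$ we put $\Omega^\ell:=\Omega^\infty\setminus(\Sigma\times[\ell,\infty))$. The pipe is \textbf{expanding} if $\Omega^\infty+te_d\subset\Omega^\infty$ for all $t>0$.
\end{definition}

The part upstream of $Z$ may contain bends, obstacles and several inlets. Straight pipes and backward-facing steps are expanding. We write $\Omega=\Omega^\ell$, $\Gamma_O:=\Sigma\times\{\ell\}$ and $\Gamma_D:=\partial\Omega\setminus\Gamma_O$. We also allow $\ell=\infty$, in which case $\Gamma_O$ is empty.

The inflow and the no-slip condition are prescribed through a \emph{reference flow} $A$. This is a time-independent solenoidal field, of class $H^1$ on bounded parts of $\Omega^\infty$, which coincides in $Z$ with a Poiseuille flow $P(y)e_d$; here $P\in H^1_0(\Sigma)$ and $\Delta_yP$ is constant. After scaling the viscosity $\nu$ to one, the problem reads
\begin{equation}\label{ns}
\left\{
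\begin{aligned}
&\partial_tu-\Delta u+(u\cdot\nabla)u+\nabla p=f,\quad\nabla\cdot u=0&&\text{in }\Omega\times(0,T),\\
&u=A&&\text{on }\Gamma_D\times(0,T),\\
&\beta\,\partial_tu+\partial_nu=0&&\text{on }\Gamma_O\times(0,T),\\
&u(\cdot,0)=u_0&&\text{in }\Omega.
\end{aligned}\right.
\end{equation}
The convective condition corresponds to $\beta=\nu/U>0$, and the zero-gradient condition to $\beta=0$.

The difficulty is visible in the energy balance, which contains the term
\[
\int_{\Gamma_O}\Big[\partial_nu\cdot u-\Big(p+\tfrac12|u|^2\Big)u\cdot n\Big].
\]
Condition \eqref{ns}$_3$ says nothing about the work of the pressure, so this term is out of control even for the Stokes system. By contrast, the do-nothing condition \cite{HRT} and its energy-stable variants \cite{BM,BF} prescribe the traction. This is also true of the condition called convective in \cite{SN}, and of the convective-like condition of Dong \cite{Do}.

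Convective conditions were derived by Halpern \cite{Ha} for advection--diffusion. Open boundaries for the linearized Navier--Stokes system were analysed by Fourier methods in \cite{HS,Jo}. The closest work is that of Bothe, Kashiwabara \& K\"ohne \cite{BKK}. They observe that the Stokes system in a half-space with the pure convective condition is not well posed in their Sobolev--Slobodeckij setting. They therefore add the stress to the condition, and prove maximal regularity for the modified linear problem in a half-space and in a wedge with a slip wall. To our knowledge, no existence or uniqueness theorem was available for \eqref{ns} itself, even in a straight pipe. Our results do not conflict with \cite{BKK}, because we work in a different class, adapted to the boundary operator.

We extend $\partial_n$ to a first-order operator $\D$ that preserves solenoidal fields and the no-slip condition. The field $w=\beta\partial_tu+\D u$ is then solenoidal, and \eqref{ns}$_3$ says that it vanishes on the whole boundary. Thus $w$ solves a Dirichlet problem, and $u$ is recovered from $w$ by transport towards the outlet. Neither the pressure nor the backflow enters the estimates, and no elliptic regularity is needed at the edge of the outlet.

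The operator $\D$ generates the Piola transformations used for moving domains in \cite{IW}, and our estimate of $w$ is a variant of the Kiselev--Ladyzhenskaya estimate of $\partial_tu$ \cite{KL}. For $\beta=0$, and for large times, we use the Laplace transform. There we also need a Saint-Venant estimate as in \cite{LS}, an argument of Rellich type, and a fixed point in the manner of Fujita \& Kato \cite{FK}. Section \ref{prel} contains the linear theory, Section \ref{main} the main results, and Section \ref{proofs} all the proofs.

\section{Preliminary results}\label{prel}
\subsection{Functional setting}
We write $\|\cdot\|$ for the norm of $L^2(\Omega)$ and $(u,v):=\int_\Omega u\cdot v$, which is bilinear also for complex fields. Let $\CC$ be the space of smooth solenoidal fields with compact support in $\Omega$. Let $H$ and $V$ be its closures in $L^2$ and $H^1$, let $\mathbb P$ be the orthogonal projection onto $H$, and put
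\[
\VV:=\{v\in H^1(\Omega)^d\mid\nabla\cdot v=0,\ v=0\text{ on }\Gamma_D\}.
\]
An equation holds \emph{in $V'$} if it holds when tested with $\CC$, that is, up to a pressure gradient. The Poincar\'e inequality holds in $\VV$, and fields of $\VV$ have zero flux through every section $\Sigma\times\{z\}$. We use the following standard facts \cite[Chapter III]{Ga}, \cite[Chapters I and III]{Te}.
\begin{itemize}
\item On a slab $Q=\Sigma\times(s,s')$ there is a bounded linear operator $\mathcal B$, from the functions of $L^2(Q)$ with zero mean into $H^1_0(Q)^d$, such that $\nabla\cdot\mathcal Bg=g$.
\item If $\ell<\infty$, then $V=\{v\in\VV\mid v=0\text{ on }\Gamma_O\}$ and $H^\perp=\nabla H^1(\Omega)$. If $\ell=\infty$, a cut-off corrected by $\mathcal B$ gives $V=\VV$.
\item For $g\in L^2(0,T;V')$ and $\zeta_0\in H$, the problem $\partial_t\zeta-\Delta\zeta=g$ in $V'$, $\zeta(0)=\zeta_0$, has a unique solution in $L^2(0,T;V)$. It belongs to $C([0,T];H)$ and satisfies the energy identity.
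\end{itemize}
Put $B(u,v):=(u\cdot\nabla)v$. By the H\"older and Sobolev inequalities, for $\varphi\in V$,
\begin{equation}\label{tri}
\begin{aligned}
|(B(u,v),\varphi)|&\le C\|u\|_{H^1}\|v\|_{H^1}\|\varphi\|^{1/2}\|\varphi\|_{H^1}^{1/2},\\
|(B(\varphi,v),\varphi)|&\le C\|v\|_{H^1}\|\varphi\|^{2-d/2}\|\varphi\|_{H^1}^{d/2}.
\end{aligned}
\end{equation}
When $\ell=\infty$, summing over $\Omega^1$ and unit slabs shows that one of $u,v$ may be $A$, with its norm replaced by $\|A\|_{H^1(\Omega^1)}$.

\subsection{The outflow operator}
Let $\rho:=\min\{1,\ell/2\}$. Fix a smooth $\chi:\R\to[0,1]$ which vanishes near $(-\infty,0]$ and equals $1$ on $[\rho,\infty)$; we take the same $\chi$ for all $\ell\ge2$. Functions of $z$ are defined in $Z$ and continued to the rest of the pipe by their value at $z=0$. With $\Pi u:=u-u_de_d$ and $J:=2\Pi-1$, define
\[
\D u:=\chi\,\partial_zu+\chi'\,\Pi u,\qquad\langle\D^\sharp F,\varphi\rangle:=-\langle F,\D\varphi\rangle,\qquad W:=\beta\partial_t+\D,\qquad W^\sharp:=\beta\partial_t+\D^\sharp.
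\]
Then $\D=\partial_n$ near $\Gamma_O$, and $\D A=0$. Let $\phi_t$ be the flow of $\dot z=-\chi(z)$. We set $S(t)u:=u$ outside $Z$, and
\[
(S(t)u)(y,z):=\phi_t'(z)\,\Pi u(y,\phi_t(z))+u_d(y,\phi_t(z))\,e_d\qquad\text{in }Z.
\]
For $t\ge0$ we have $\phi_t(z)\le z$, so $S(t)$ commutes with restriction to a shorter pipe.

\begin{lemma}\label{lem}
\begin{enumerate}
\item[(i)] $\D\CC\subset\CC$. For solenoidal $u,v\in H^1_{\rm loc}$ there hold, in the sense of distributions,
\begin{equation}\label{comm}
\begin{gathered}
\D^\sharp u=\D u-\chi'Ju,\qquad\D^\sharp\Delta u=\Delta\D u+\mathcal Eu,\\
\D^\sharp B(u,v)=B(\D u,v)+B(u,\D v)+B_1(u,v),
\end{gathered}
\end{equation}
where $B(u,\D v)$ is read in divergence form and
\[
\mathcal E:=-\chi'(J\Delta+2\partial_z^2)-\chi''(1+2\Pi)\partial_z-\chi'''\Pi,\qquad B_1(u,v):=-2\chi'\Pi B(u,v)-\chi''u_d\Pi v.
\]
The last identity also holds with $W^\sharp,W$ in place of $\D^\sharp,\D$, if $u,v\in L^2_tH^1_{\rm loc}$ and $\beta\partial_tu,\beta\partial_tv\in L^2_tL^2_{\rm loc}$.
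\item[(ii)] $(S(t))_{t\ge0}$ is a strongly continuous semigroup on $L^2$ and on $\VV$, and $\frac d{dt}S(t)v=-S(t)\D v=-\D S(t)v$ in $L^2$ for $v\in\VV$. Moreover $S(-t)\CC\subset\CC$ for $t\ge0$. There are $C,\omega$, depending only on $\chi$ and $\Sigma$, such that $S(t)$ on $\VV$ and $S(-t)$ on $\CC$ increase each of the norms $\|\cdot\|$, $\|\nabla\cdot\|$ by a factor at most $Ce^{\omega t}$.
\item[(iii)] Let $\beta>0$ and $w\in L^2(s,T;\VV)$. A field $v\in L^2(s,T;\VV)\cap C([s,T];L^2)$ with $v(s)\in\VV$ satisfies $Wv=w$ if and only if
\begin{equation}\label{duh}
v(t)=S\Big(\frac{t-s}\beta\Big)v(s)+\frac1\beta\int_s^tS\Big(\frac{t-t'}\beta\Big)w(t')\,dt'.
\end{equation}
In this case $v\in C([s,T];\VV)$.
\end{enumerate}
\end{lemma}

We put $(r,q):=(2,\infty)$ if $\beta>0$, and $(r,q):=(4,4)$ if $\beta=0$. For a time interval $I$, let
\begin{align*}
\|u\|_{X(I)}&:=\|u\|_{L^q(I;H^1)}+\|u\|_{L^r(I;H^1)}+\|Wu\|_{L^r(I;H^1)},\\
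\|F\|_{Y(I)}&:=\|F\|_{L^2(I;L^{3/2})}+\|W^\sharp F\|_{L^2(I;L^{3/2})}.
\end{align*}
Since $1/r+1/q=1/2$, Lemma \ref{lem}(i) gives, for $\ell<\infty$ and solenoidal $u,v$,
\begin{equation}\label{bil}
\|B(u,v)\|_{Y(I)}\le C\|u\|_{X(I)}\|v\|_{X(I)},\qquad C\text{ independent of }I.
\end{equation}

\subsection{The associated Stokes problem}
In this subsection $\ell<\infty$. For $\lambda\in\mathbb C$ let $|v|_\lambda^2:=|\lambda|\,\|v\|^2+\|\nabla v\|^2$, and let $|\cdot|_\lambda^*$ be the dual norm on $V'$. Given $\mu\in\mathbb C$, $h\in\VV$ and $F\in V'$ with $\D^\sharp F\in V'$, we consider the problem
\begin{equation}\label{res}
v\in\VV,\qquad\lambda v+\LL v=F\ \text{ in }V',\qquad w:=(\mu+\D)v\in h+V.
\end{equation}
The last condition says that $\mu v+\partial_nv=h$ on $\Gamma_O$. We put $N:=|F|_\lambda^*+|(\mu+\D^\sharp)F|_\lambda^*+|h|_\lambda$.

\begin{proposition}\label{presolvent}
There are $\ell_0$, depending only on $\Sigma$, and $\lambda_0,\eps_0,C>0$, depending on $\Omega$, such that \eqref{res} has a unique solution, and
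\begin{equation}\label{est}
|v|_\lambda+|w|_\lambda\le CN,
\end{equation}
in each of the following cases:
\begin{enumerate}
\item[(a)] $\LL=-\Delta$, $\mu=0$ and $\re\lambda\ge\lambda_0$;
\item[(b)] $\LL=-\Delta$, $\lambda=\mu=0$ and the pipe is expanding;
\item[(c)] $\ell\ge\ell_0$, $\re\lambda\ge-\eps_0$, $\re\mu\ge-\eps_0$ and $\LL=-\Delta+B(u_*,\cdot)+B(\cdot,u_*)$, where $u_*$ is solenoidal and $\|u_*\|_{H^1}+\|\D u_*\|_{H^1}\le\eps_0$.
\end{enumerate}
\end{proposition}

The corresponding evolution problem is
\begin{equation}\label{evol}
v(t)\in\VV,\qquad\partial_tv+\LL v=F\ \text{ in }V',\qquad Wv(t)\in h(t)+V.
\end{equation}

\begin{proposition}\label{pevol}
Assume one of the following:
\begin{enumerate}
\item[(I)] $\beta=0$, $\LL=-\Delta$ and $\sigma=\lambda_0$;
\item[(II)] $\beta\ge0$, $\ell$ and $\LL$ are as in (c), and $\sigma=-\eps_0/(1+\beta)$.
\end{enumerate}
Let $F$ and $h$ vanish for $t<t_0$, with $h=0$ if $\beta=0$. If the right-hand side below is finite, \eqref{evol} has a solution $v\in C(\R;L^2)$, linear in $(F,h)$ and vanishing for $t\le t_0$, with
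\begin{equation}\label{estevol}
\|e^{-\sigma t}v\|_{X(\R)}\le C\big(\|e^{-\sigma t}F\|_{Y(\R)}+\|e^{-\sigma t}h\|_{L^2(\R;\VV)\cap H^1(\R;L^2)}\big).
\end{equation}
In case (I), two more statements hold. First, $F$ may be the zero extension of a function with $F,\D^\sharp F\in H^1(0,1;V')$; these two norms then replace the right-hand side of \eqref{estevol}. Second, a solution $v\in X(0,T)\cap C([0,T];L^2)$ with $F=h=0$ and $v(0)=0$ vanishes identically.
\end{proposition}

\section{Main results}\label{main}
We assume that $f\in H^1(0,T;L^2(\Omega))$ for every finite $T$.

\begin{definition}
A field $u=A+v$ is a \textbf{solution} of \eqref{ns} on $(0,T)$ if
\[
v\in L^r(0,T;\VV)\cap C([0,T];L^2),\qquad Wv\in L^r(0,T;V),\qquad u(0)=u_0,
\]
and $\partial_tu-\Delta u+B(u,u)=f$ in $V'$, in the sense of distributions in time.
\end{definition}

Near the outlet $Wv=\beta\partial_tu+\partial_nu$, so \eqref{ns}$_3$ holds in the sense of traces. The pressure is recovered as a distribution by de Rham's theorem.

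The initial data are taken in a metric space $\II_\beta\subset A+\VV$. For $\beta>0$ it consists of those $u_0$ for which there is $M(u_0)\in H$ with $-\Delta u_0+B(u_0,u_0)=M(u_0)$ in $V'$. For $\beta=0$ it consists of those $u_0$ with $\D u_0\in V$. The distance is
\[
\mathrm d_\beta(u_0,\tilde u_0):=\|u_0-\tilde u_0\|_{H^1}+
\begin{cases}\|M(u_0)-M(\tilde u_0)\|&\text{if }\beta>0,\\ \|\D(u_0-\tilde u_0)\|_{H^1}&\text{if }\beta=0.\end{cases}
\]
If $\ell<\infty$ and $\beta>0$, every $u_0\in H^2\cap(A+\VV)$ belongs to $\II_\beta$, with no compatibility condition on the outlet. If $\beta=0$, such a field belongs to $\II_0$ when $\partial_nu_0=0$ on $\Gamma_O$.

We say that \eqref{ns} is \emph{locally well posed} if solutions are unique on every interval and the following holds. Each $(u_0,f)\in\II_\beta\times H^1(0,1;L^2)$ has a neighbourhood on which solutions exist on a common interval $(0,\tau)$, and on which the map $(u_0,f)\mapsto u-A\in X(0,\tau)$ is Lipschitz.

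\begin{theorem}\label{tconv}
Let $\beta>0$ and $0<\ell\le\infty$. Then \eqref{ns} is locally well posed. The maximal solution satisfies $u-A\in C([0,T^*);\VV)$ and $\partial_tu\in C([0,T^*);L^2)$. If $T^*<\infty$, then
\begin{equation}\label{crit}
\int_0^{T^*}\|\nabla(u-A)\|^{4/(4-d)}\,dt=\infty.
\end{equation}
\end{theorem}

\begin{theorem}\label{tzero}
Let $\beta=0$ and $0<\ell<\infty$. Then \eqref{ns} is locally well posed.
\end{theorem}

The next result justifies the convective condition as an artificial boundary condition, for data of any size.

\begin{theorem}\label{ttrunc}
Let $\beta>0$. Let $u^\infty$ be the maximal solution in $\Omega^\infty$, with data $u_0\in\II_\beta$ and $f$ and with existence time $T^*$, and let $T<T^*$. For all large $\ell$, problem \eqref{ns} in $\Omega^\ell$ with the restricted data has a solution $u^\ell$ on $(0,T)$, and
\[
\lim_{\ell\to\infty}\ \sup_{0\le t\le T}\|u^\ell(t)-u^\infty(t)\|_{H^1(\Omega^\ell)}=0.
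\]
If $d=2$, then $T^*=\infty$.
\end{theorem}

Steady solutions are the same for all $\beta$, and they satisfy the zero-gradient condition.

\begin{theorem}\label{tglob}
Let $\ell<\infty$, and let $f\in L^2(\Omega)$ be independent of time.
\begin{enumerate}
\item[(i)] Suppose that $\ell\ge\ell_0$ or that the pipe is expanding. Then the Stokes system $-\Delta u=f$ in $V'$ has exactly one solution $u\in A+\VV$ with $\D u\in V$. Moreover, there are $\eps,C>0$, depending only on $\Omega$, such that \eqref{ns} has exactly one steady solution $u_*$ with $\|u_*\|_{H^1}+\|\D u_*\|_{H^1}\le C\eps$ whenever $\|A\|_{H^1}+\|f\|\le\eps$.
\item[(ii)] Suppose that $\ell\ge\ell_0$, with $\eps=\eps(\Omega)$ possibly reduced. For every $\beta\ge0$ there are $\eta,\delta,C>0$ such that, if $u_0\in\II_\beta$ and $\mathrm d_\beta(u_0,u_*)\le\eta$, the solution of \eqref{ns} is global and
\[
\|e^{\delta t}(u-u_*)\|_{X(0,\infty)}\le C\,\mathrm d_\beta(u_0,u_*).
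\]
\end{enumerate}
\end{theorem}

\begin{remark}
We do not prove global existence for large data at a fixed finite $\ell$, even for $d=2$. We also do not know whether the steady Stokes problem is uniquely solvable in every non-expanding pipe with a short outlet section.
\end{remark}

\section{Proofs of the results}\label{proofs}
\subsection{Proof of Lemma \ref{lem}}
(i) We have $\nabla\cdot\D u=\partial_z(\chi\,\nabla\cdot u)$, so $\D\CC\subset\CC$. Integration by parts gives $\D^\sharp=\chi\partial_z+\chi'(1-\Pi)=\D-\chi'J$. For smooth fields, the remaining identities follow from the Leibniz rule. The general case follows by mollification, which preserves solenoidality in the interior.

(ii) Direct computation gives the semigroup law, the formula for the derivative, and $\nabla\cdot S(t)u=\phi_t'\,(\nabla\cdot u)(y,\phi_t(z))$. The functions $\phi_t'$, $1/\phi_t'$ and $\phi_t''$ grow at most exponentially in $|t|$, uniformly in $z$. Together with the Poincar\'e inequality on $\Sigma$, this gives the bounds. Strong continuity follows from the density of smooth fields. Finally, $S(-t)$ moves supports upstream and is the identity near $z=0$, so it preserves $\CC$.

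(iii) If $Wv=w$, then $\beta\partial_tv=w-\D v\in L^2(s,T;L^2)$. Differentiating $t'\mapsto S((t-t')/\beta)v(t')$ in $L^2$ gives \eqref{duh}. Conversely, \eqref{duh} defines an element of $C([s,T];\VV)$, and differentiating it in $L^2$ gives $Wv=w$.\hfill$\square$

\subsection{Proof of Proposition \ref{presolvent}}
Until the end of Step 5 we take $\LL=-\Delta$, $\re\lambda\ge0$ and $\re\mu\ge0$. We write $|v|_{\lambda,G}$ for the norm $|v|_\lambda$ computed over a subset $G$. Note that $|\lambda a+b|\ge(|\lambda|a+b)/\sqrt2$ for $a,b\ge0$, so $\lambda-\Delta$ is coercive on $V$ for the norm $|\cdot|_\lambda$.

\medskip\noindent\textit{Step 1: large $\re\mu$.}
Applying $\mu+\D^\sharp$ to \eqref{res} and using \eqref{comm}, we find
\begin{equation}\label{weq}
(\lambda-\Delta)w=\lambda\chi'Jv+\mathcal Ev+(\mu+\D^\sharp)F\quad\text{in }V',\qquad w\in h+V.
\end{equation}
Testing with $\overline{w-h}$ gives
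\begin{equation}\label{e1}
|w|_\lambda\le C\big(N+|v|_{\lambda,\Omega^\rho}\big).
\end{equation}
For $\re\mu>\omega$, put $R_\mu:=\int_0^\infty e^{-\mu t}S(t)\,dt$. By Lemma \ref{lem}(ii), for $v,w\in\VV$ the relation $(\mu+\D)v=w$ is equivalent to $v=R_\mu w$, and $|R_\mu w|_\lambda\le C(\re\mu-\omega)^{-1}|w|_\lambda$.

Hence there is $\mu_0>\omega$, independent of $\lambda$, such that for $\re\mu\ge\mu_0$ problem \eqref{weq} with $v=R_\mu w$ has a unique solution, by the Lax--Milgram lemma and a contraction. The residual $g:=(\lambda-\Delta)v-F\in V'$ then satisfies $(\mu+\D^\sharp)g=0$. So $e^{-\mu t}\langle g,S(-t)\varphi\rangle$ is constant in $t\ge0$ for each $\varphi\in\CC$. It tends to zero as $t\to\infty$, whence $g=0$. Thus \eqref{res} is solvable for $\re\mu\ge\mu_0$.

\medskip\noindent\textit{Step 2: two estimates for solutions of \eqref{res}.}
If $0<2j\le\ell-\rho$, then for $\ell-j<z<\ell$ we have
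\[
v(y,z)=e^{-\mu j}v(y,z-j)+\int_0^je^{-\mu s}w(y,z-s)\,ds.
\]
Therefore
\begin{equation}\label{e2}
|v|_\lambda\le2|v|_{\lambda,\Omega^{\ell-j}}+j|w|_\lambda.
\end{equation}
Next let $0<s<s'\le\ell$ and $Q=\Sigma\times(s,s')$. Take a smooth $\zeta(z)\in[0,1]$, equal to $1$ for $z\le s$ and to $0$ for $z\ge s'$. Since $v$ has zero flux, $k:=\mathcal B(\zeta'\bar v_d)$ is well defined, and $\|k\|_{H^1}\le C\|v\|_{L^2(Q)}$. Testing \eqref{res} with $\zeta\bar v-k\in V$ yields
\begin{equation}\label{e3}
|v|_{\lambda,\Omega^s}^2\le CN|v|_{\lambda,\Omega^{s'}}+C|v|_{\lambda,Q}\big(\|v\|_{L^2(Q)}+|\lambda|^{1/2}\|k\|\big),
\end{equation}
where $C$ depends only on $\Sigma$ and $s'-s$.

\medskip\noindent\textit{Step 3: a priori bound for long outlets.}
Let $\ell\ge2$, so that $\rho=1$. In this step all constants depend only on $\Sigma$. Take $s'=s+1$ in \eqref{e3}. By the Poincar\'e inequality on $\Sigma$, the last term is at most
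\[
C|v|^2_{\lambda,Q}=C\big(|v|^2_{\lambda,\Omega^{s+1}}-|v|^2_{\lambda,\Omega^s}\big).
\]
Hence $|v|_{\lambda,\Omega^s}\le\vartheta|v|_{\lambda,\Omega^{s+1}}+CN$ for some $\vartheta\in(0,1)$. By iteration,
\[
|v|_{\lambda,\Omega^{\ell-j}}\le\vartheta^j|v|_\lambda+CN\qquad\text{for all integers }0\le j<\ell.
\]
Fix $j$ with $\vartheta^j\le1/4$, and let $\ell\ge2j+1$. Then \eqref{e2} gives $|v|_\lambda\le2j|w|_\lambda+CN$, while \eqref{e1} gives $|w|_\lambda\le CN+C\vartheta^{\ell-2}|v|_\lambda$. So there is $\ell_0$ such that \eqref{est} holds whenever $\ell\ge\ell_0$, $\re\lambda\ge0$ and $\re\mu\ge0$.

\medskip\noindent\textit{Step 4: a priori bound in cases (a) and (b).}
We prove \eqref{est} uniformly for real $\mu\in[0,\mu_0]$, with $|\lambda|$ large in case (a) and with $\lambda=0$ in case (b). By \eqref{e1}, it suffices to bound $|v|_\lambda$. If the bound fails, there are solutions with
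\[
|v_n|_{\lambda_n}=1,\qquad N_n\to0,\qquad\mu_n\to\mu\in[0,\mu_0],
\]
where $|\lambda_n|\to\infty$ in case (a) and $\lambda_n=0$ in case (b). By \eqref{e1}, $|w_n|_{\lambda_n}$ is bounded. Put $m_n:=(1+|\lambda_n|)^{1/2}$. Along a subsequence, $m_nv_n\rightharpoonup\xi$ in $L^2$.

We claim that $\xi=0$. Granting this, $\|v_n\|\to0$: in case (a) because $m_n\to\infty$, and in case (b) by compact embedding. Also $m_n\|k_n\|\to0$, because the map $v\mapsto k$ is compact in $L^2$. Then \eqref{e3} gives $|v_n|_{\lambda_n,\Omega^s}\to0$ for every $s<\ell$. By \eqref{e1} and \eqref{e2}, $|v_n|_{\lambda_n}\to0$, which is a contradiction.

\smallskip\noindent\textit{Proof of the claim in case (a).}
Divide the equation by $m_n$ and test with $\varphi\in\CC$. In the limit $(\xi,\varphi)=0$, so $\xi=\nabla\psi$ with $\psi\in H^1(\Omega)$. The fields $m_n(w_n-h_n)\in V$ converge weakly in $L^2$ to $(\mu+\D)\xi$. Hence, for $\theta\in H^1(\Omega)$,
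\begin{equation}\label{orth}
(\xi,\nabla\theta)=0\ \text{ if $\theta$ is constant on }\Gamma_O,\qquad((\mu+\D)\xi,\nabla\theta)=0\ \text{ for every }\theta.
\end{equation}
Let $\{g_i\}$ be a real orthonormal basis of Neumann eigenfunctions of $\Sigma$, with eigenvalues $0=\kappa_0<\kappa_1\le\cdots$. Write $\psi=\sum_i\psi_i(z)g_i(y)$ in $\Sigma\times(0,\ell)$. The first identity in \eqref{orth} gives $\psi_i''=\kappa_i\psi_i$ and $\psi_0'=0$.

Now let $\zeta(z)$ be smooth, with $\zeta=0$ for $z\le\rho$ and $\zeta(\ell)=1$. For $z>\rho$ we have $(\mu+\D)\xi=\nabla(\mu\psi+\partial_z\psi)$. So the second identity, with $\theta=\zeta g_i$, gives $\mu\psi_i'(\ell)+\kappa_i\psi_i(\ell)=0$. Using the first identity with $\theta=(1-\zeta)\bar\psi$, we obtain
\[
\|\xi\|^2=(\xi,\nabla(\zeta\bar\psi))=\sum_i\psi_i'(\ell)\overline{\psi_i(\ell)}=-\mu\sum_{i\ge1}\frac{|\psi_i'(\ell)|^2}{\kappa_i}\le0.
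\]

\smallskip\noindent\textit{Proof of the claim in case (b).}
Here $\xi\in\VV$, $(\mu+\D)\xi\in V$, and $(\nabla\xi,\nabla\varphi)=0$ for all $\varphi\in V$. For small $t>0$, let $\xi_t$ equal $\xi(\cdot-te_d)$ in $\Omega^{\ell-t}+te_d$ and zero elsewhere. Since the pipe is expanding, $\xi_t\in\VV$. It has the same trace as $S(t)\xi=\xi-t\D\xi+o(t)$, where the expansion holds in $\VV$. Therefore
\[
(1+\mu t)\|\nabla\xi\|^2+o(t)=\re(\nabla\xi,\nabla\bar\xi_t)\le\tfrac12\|\nabla\xi\|^2+\tfrac12\|\nabla\xi\|^2_{L^2(\Omega^{\ell-t})}.
\]
As $\mu\ge0$, it follows that $\|\nabla\xi\|^2_{L^2(\Sigma\times(\ell-t,\ell))}=o(t)$. Near the outlet $\partial_z\xi\in H^1$, so $z\mapsto\xi(\cdot,z)$ is continuous with values in $H^1_0(\Sigma)$. Hence $\xi(\cdot,\ell)=0$. Thus $\xi\in V$, and so $\xi=0$.

\medskip\noindent\textit{Step 5: existence.}
Fix $\lambda$, and suppose that \eqref{res} is solvable for some $\mu$ at which \eqref{est} holds. The problem with parameter $\mu+\gamma$ is the problem with parameter $\mu$ and with $h$ replaced by $h-\gamma v$. By contraction, it is solvable if $|\gamma|<1/C$. The constants of Steps 3 and 4 are uniform in $\mu$. Starting from Step 1, we therefore reach every required $\mu$ in finitely many steps. This proves (a) and (b). It also proves (c) when $u_*=0$ and $\re\lambda,\re\mu\ge0$.

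\medskip\noindent\textit{Step 6: the general case (c).}
Put $\lambda_1=\lambda+\eps_0$ and $\mu_1=\mu+\eps_0$. The norms $|\cdot|_\lambda$ and $|\cdot|_{\lambda_1}$ are uniformly equivalent. Problem \eqref{res} is the problem with $\LL=-\Delta$, parameters $\lambda_1,\mu_1$ and data
\[
F+\eps_0v-B(u_*,v)-B(v,u_*),\qquad h+\eps_0v.
\]
By \eqref{comm} and \eqref{tri}, the added terms contribute at most $C\eps_0\big(|v|_{\lambda_1}+|(\mu_1+\D)v|_{\lambda_1}\big)$ to $N$. For small $\eps_0$, a contraction concludes the proof.\hfill$\square$

\subsection{Proof of Proposition \ref{pevol}}
By translation we may take $t_0=0$. For $\re\lambda>\sigma$, let $\hat v(\lambda)$ solve \eqref{res} with $\mu=\beta\lambda$ and with the Laplace transforms $\hat F,\hat h$ as data. The problem is given by an invertible operator, affine in $\lambda$, between the fixed Banach spaces
\[
\{v\in\VV\mid\D v\in\VV\}\quad\text{and}\quad\{F\in V'\mid\D^\sharp F\in V'\}\times(\VV/V).
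\]
So $\hat v$ and $\hat w=(\beta\lambda+\D)\hat v$ are holomorphic.

Let $s:=1/2-1/r$, so that $s=0$ if $\beta>0$ and $s=1/4$ if $\beta=0$. We claim that
\begin{equation}\label{hardy}
\sup_{\gamma>\sigma}\int_{\re\lambda=\gamma}(1+|\lambda|)^{2s}N(\lambda)^2\,|d\lambda|
\end{equation}
is bounded by a constant times the square of the norm of the data. For $\varphi\in V$, extended by zero, interpolation gives $\|\varphi\|_{H^{1/2}(\R^d)}\le C(1+|\lambda|)^{-1/4}|\varphi|_\lambda$. Hence
\[
|\hat F|_\lambda^*\le C(1+|\lambda|)^{-1/4}\|\hat F\|_{H^{-1/2}(\R^d)}.
\]
The same bound holds for $(\beta\lambda+\D^\sharp)\hat F$, which is the transform of $W^\sharp F$. Moreover $L^{3/2}\subset H^{-1/2}(\R^d)$ and $|\hat h|_\lambda^2\le\|\lambda\hat h\|^2+\|\hat h\|_{H^1}^2$. The claim now follows from Plancherel's theorem. For the second class of data in case (I), an integration by parts in time gives $N(\lambda)\le C(1+|\lambda|)^{-1}$, and the claim follows again.

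We now use \eqref{est}, \eqref{hardy} and the Paley--Wiener theorem for Hilbert-valued functions \cite[Theorem 1.8.3]{ABHN}. They show that $\hat v$ and $\hat w$ are the transforms of functions $v$ and $Wv$ which vanish for $t<0$, solve \eqref{evol}, and satisfy
\[
e^{-\sigma t}v,\ e^{-\sigma t}Wv\in H^s(\R;H^1)\cap H^{s+1/2}(\R;L^2),
\]
with the corresponding bounds. If $\beta=0$, this space embeds in $L^4(\R;H^1)\cap C(\R;L^2)$. If $\beta>0$, we average \eqref{duh} over the starting times in $(t-1,t)$, and find that $e^{-\sigma t}v$ is bounded and continuous in $H^1$. This proves \eqref{estevol}.

For uniqueness in case (I), extend $v$ by zero to $t<0$. Let $T'<T$, and take a smooth $\theta(t)$ equal to $1$ for $t\le T'$ and to $0$ near $T$. Then $\theta v$ solves \eqref{evol} with $h=0$ and $F=\theta'v$. Both $F$ and $\D^\sharp F$ lie in $L^2(\R;L^2)$ and vanish for $t<T'$. By \eqref{est} and Plancherel's theorem,
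\[
\int_\R e^{-2\gamma t}\|\theta v\|^2\,dt\le Ce^{-2\gamma T'}\qquad\text{for all }\gamma\ge\lambda_0.
\]
Letting $\gamma\to\infty$ gives $v=0$ on $(0,T')$.\hfill$\square$

\subsection{Proof of Theorem \ref{tconv}}\label{sconv}
\textit{Step 1: an equivalent system.}
Let $u=A+v$, with $v\in C([0,T];\VV)$ and $w:=Wv\in L^2(0,T;V)$. Put $\mathcal R:=\partial_tu-\Delta u+B(u,u)-f$. Since $WA=0$, Lemma \ref{lem}(i) gives
\begin{equation}\label{key}
W^\sharp\mathcal R=\partial_tw-\Delta w-\GG(v,w),
\end{equation}
where
\[
\GG(v,w):=\beta^{-1}\chi'J(w-\D v)+\mathcal Eu-B(w,u)-B(u,w)-B_1(u,u)+W^\sharp f.
\]
By \eqref{tri}, $\GG(v,w)\in L^2(0,T;V')$. Set
\[
v_0:=u_0-A,\qquad w_0:=\mathbb P\big(\D v_0+\beta f(0)\big)-\beta M(u_0).
\]
We claim that $u$ solves \eqref{ns} if and only if
\begin{equation}\label{sys}
\left\{
\begin{aligned}
&Wv=w,&&v(0)=v_0,\\
&\partial_tw-\Delta w=\GG(v,w)\ \text{ in }V',\quad&&w(0)=w_0.
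\end{aligned}\right.
\end{equation}
Suppose that $u$ is a solution. By Lemma \ref{lem}(iii), $v\in C([0,T];\VV)$, and \eqref{key} gives the equation for $w$. Thus $w\in C([0,T];H)$ and $\beta\partial_tv=w-\D v\in C([0,T];L^2)$. Evaluating the momentum equation at $t=0$ gives $w(0)=w_0$.

Conversely, suppose that \eqref{sys} holds. Then $\mathcal R$ is continuous in time with values in $H^{-1}_{\rm loc}$. Both $\mathcal R(0)$ and $W^\sharp\mathcal R$ vanish on solenoidal test fields. Given $t$ and $\varphi\in\CC$, the field $\psi(s):=S((s-t)/\beta)\varphi$ is smooth, belongs to $\CC$ for $s\le t$, and satisfies $W\psi=0$. Hence $\langle\mathcal R(s),\psi(s)\rangle$ is constant on $[0,t]$, and so $\langle\mathcal R(t),\varphi\rangle=0$.

\medskip\noindent\textit{Step 2: local solution of \eqref{sys}.}
Let $(v_0,w_0)\in\VV\times H$ be any pair with $\|v_0\|_{H^1}+\|w_0\|\le K$, and let $\tau\le1$. Given $w\in L^2(0,\tau;V)$, define $v$ by \eqref{duh}. Let $\TT w$ be the solution $\zeta$ of
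\[
\partial_t\zeta-\Delta\zeta=\GG(v,w)\ \text{ in }V',\qquad\zeta(0)=w_0.
\]
Choose $R$, depending only on $K$, $A$, $\beta$, $\Omega$ and $\|f\|_{H^1(0,1;L^2)}$, such that $\|\TT0\|_{L^2(0,\tau;H^1)}\le R/2$.

Consider two elements $w,\tilde w$ of the ball of radius $R$ in $L^2(0,\tau;V)$, possibly with different data of the same size. By \eqref{duh},
\begin{equation}\label{dv}
\sup_{[0,\tau]}\|v-\tilde v\|_{H^1}\le C\|v_0-\tilde v_0\|_{H^1}+C\tau^{1/2}\|w-\tilde w\|_{L^2(0,\tau;H^1)}.
\end{equation}
By \eqref{tri}, for $\varphi\in V$,
\begin{align*}
|\langle\GG(v,w)-\GG(\tilde v,\tilde w),\varphi\rangle|\le{}&C_R\|w-\tilde w\|_{H^1}\|\varphi\|^{1/2}\|\varphi\|_{H^1}^{1/2}\\
&+C_R\big[(1+\|\tilde w\|_{H^1})\|v-\tilde v\|_{H^1}+\|W^\sharp(f-\tilde f)\|_{V'}\big]\|\varphi\|_{H^1}.
\end{align*}
The energy identity for the difference of the two images then gives
\begin{equation}\label{lip}
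\begin{aligned}
\|\TT w-\tilde\TT\tilde w\|_{C([0,\tau];L^2)\cap L^2(0,\tau;H^1)}\le{}&C_R\,\tau^{1/4}\|w-\tilde w\|_{L^2(0,\tau;H^1)}\\
&+C_R\big(\|v_0-\tilde v_0\|_{H^1}+\|w_0-\tilde w_0\|+\|f-\tilde f\|_{H^1(0,1;L^2)}\big).
\end{aligned}
\end{equation}
If $C_R\tau^{1/4}\le1/2$, then $\TT$ is a contraction of the ball into itself. This gives existence on $(0,\tau)$, and \eqref{dv}--\eqref{lip} give Lipschitz dependence on the data. Any two solutions on $(0,T)$ lie in some common ball, so \eqref{lip} on successive short intervals gives uniqueness.

\medskip\noindent\textit{Step 3: continuation.}
Suppose that $T^*<\infty$, and put
\[
b:=1+\|v\|_{H^1},\qquad E(t):=1+\|w(t)\|^2+\int_0^t\|\nabla w\|^2.
\]
By \eqref{duh}, $b^2\le CE$ on $[0,T^*)$. Test \eqref{sys}$_2$ with $w$, and use $(B(u,w),w)=0$, \eqref{tri} and Young's inequality. This gives
\[
E'\le Cb^{4/(4-d)}\|w\|^2+Cb^4+C\|W^\sharp f\|_{V'}^2\le Cb^{4/(4-d)}E+C\|W^\sharp f\|^2_{V'}.
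\]
If the integral in \eqref{crit} were finite, Gronwall's lemma would bound $\|v\|_{H^1}+\|w\|$ on $[0,T^*)$. Step 2 would then continue the solution beyond $T^*$, which is impossible.\hfill$\square$

\subsection{Proof of Theorem \ref{tzero}}
Let $v_1$ be the solution given by Proposition \ref{pevol}(I) for $F=\mathbf 1_{(0,1)}(f+\Delta u_0)$. This datum is allowed, because $\D^\sharp\Delta u_0=\Delta\D u_0+\mathcal Eu_0\in V'$. The field $u_1:=u_0+v_1\in X(0,1)$ is a Lipschitz function of $(u_0,f)$.

For $\tau\le1$ and $F\in Y(0,\tau)$, let $\mathcal SF$ be the solution with datum $\mathbf 1_{(0,\tau)}F$. Since $\beta=0$, extension by zero preserves the norm of $Y$. By \eqref{bil} and \eqref{estevol},
\[
\|\mathcal SB(u,\tilde u)\|_{X(0,\tau)}\le C\|u\|_{X(0,\tau)}\|\tilde u\|_{X(0,\tau)},
\]
with $C$ independent of $\tau$. The norm of $X$ is of type $L^4$ in time, so $\|u_1\|_{X(0,\tau)}\to0$ as $\tau\to0$. For small $\tau$, and for all data near the given ones, the equation $u=u_1-\mathcal SB(u,u)$ is therefore solved by contraction. Its solution solves \eqref{ns} and is a Lipschitz function of $u_1$.

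Let $u,\tilde u$ be two solutions with the same data, and put $e:=u-\tilde u$. By the uniqueness statement of Proposition \ref{pevol}, $e=-\mathcal S\big(B(u,e)+B(e,\tilde u)\big)$ on short intervals $(0,t)$. Hence
\[
\|e\|_{X(0,t)}\le C\big(\|u\|_{X(0,t)}+\|\tilde u\|_{X(0,t)}\big)\|e\|_{X(0,t)},
\]
and $e=0$ on $(0,t)$ for small $t$. The same argument applies from any time at which $e$ vanishes. Since $e$ is continuous in $L^2$, it vanishes identically.\hfill$\square$

\subsection{Proof of Theorem \ref{ttrunc}}
We work in $\Omega^\infty$ and take $\ell\ge2$. Extension by zero identifies the spaces $V^\ell,H^\ell$ of $\Omega^\ell$ with closed subspaces of $V^\infty,H^\infty$. These subspaces increase with $\ell$, and their unions are dense.

We first record the usual convergence of Galerkin approximations. Let $g^\ell\to g$ in $L^2(0,\tau;(V^\infty)')$, and let $\zeta_0^\ell\in H^\ell$ converge to $\zeta_0$ in $L^2$. Let $\zeta^\ell$ and $\zeta$ solve the Stokes problems with these data in $V^\ell$ and $V^\infty$. Then
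\begin{equation}\label{gal}
\zeta^\ell\to\zeta\ \text{ in }L^2(0,\tau;V^\infty),\qquad\zeta^\ell(\tau)\to\zeta(\tau)\ \text{ in }L^2.
\end{equation}
Indeed, the energy bound and density give weak convergence. The energy identities then give convergence of the norms.

Consider system \eqref{sys} in $\Omega^\infty$ with the following change: $w$ takes values in $V^\ell$, its equation is tested only with $V^\ell$, and $w(0)$ is the projection of $w_0$ onto $H^\ell$. Denote the solution by $(v^\ell,w^\ell)$. Since $S(t)$ commutes with restriction, $A+v^\ell$ restricted to $\Omega^\ell$ is the solution $u^\ell$ of \eqref{ns}.

Let $(v,w)$ correspond to $u^\infty$, and put $K:=1+\sup_{[0,T]}(\|v\|_{H^1}+\|w\|)$. Step 2 of Subsection \ref{sconv} applies to the modified system. It gives a step $\tau$ and maps $\TT_\ell$, defined on a common ball of $L^2(0,\tau;V^\infty)$, with Lipschitz constant $1/2$. The step is independent of $\ell$ and of the starting time in $[0,T]$.

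Suppose that $(v^\ell,w^\ell)\to(v,w)$ in $H^1\times L^2$ at the start of a step; this is true at $t=0$. Then, for large $\ell$, the pair $(v^\ell,w^\ell)$ exists on that step, and
\[
\|w^\ell-w\|_{L^2H^1}\le2\|\TT_\ell w-\TT_\infty w\|_{L^2H^1}\to0
\]
by \eqref{gal}. By \eqref{dv}, $v^\ell\to v$ in $H^1$, uniformly on the step. Hence $\GG(v^\ell,w^\ell)\to\GG(v,w)$ in $L^2(V^\infty)'$, and \eqref{gal} gives $w^\ell\to w$ in $L^2$ at the end of the step. Finitely many steps cover $[0,T]$, which proves the convergence.

Finally, let $d=2$. In the infinite pipe $v(t)\in V$, so it is an admissible test function:
\[
\tfrac12\tfrac d{dt}\|v\|^2+\|\nabla v\|^2=(f,v)-(B(v,A),v)+\langle\Delta A-B(A,A),v\rangle.
\]
The region $Z$ does not contribute to the last term, because $A$ is a Poiseuille flow there and $v$ has zero flux. So this term is at most $C\|v\|_{H^1}$. By \eqref{tri} and Gronwall's lemma, $\int_0^{T^*}\|\nabla v\|^2<\infty$ if $T^*<\infty$. This contradicts \eqref{crit}, so $T^*=\infty$.\hfill$\square$

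\subsection{Proof of Theorem \ref{tglob}}
(i) Write $u=A+v$ and $\|v\|_\star:=\|v\|_{H^1}+\|\D v\|_{H^1}$. Since $\D A=0$, \eqref{comm} gives $\D^\sharp\Delta A=\mathcal EA\in V'$. The statement on the Stokes system is therefore Proposition \ref{presolvent}(b) or (c), with $\lambda=\mu=0$, $\LL=-\Delta$ and $F=f+\Delta A$. By \eqref{comm} and \eqref{tri},
\[
\|B(u,\tilde u)\|_{V'}+\|\D^\sharp B(u,\tilde u)\|_{V'}\le C\|u\|_\star\|\tilde u\|_\star.
\]
For small $\eps$, a contraction in a ball of radius $C\eps$ of $\{v\in\VV\mid\D v\in V\}$ gives $u_*$ and its uniqueness.

(ii) Reduce $\eps$ so that $\|u_*\|_\star\le\eps_0$. Let $\LL$ be as in case (c), and put $\delta:=\eps_0/(1+\beta)$ and $\eta_0:=\mathrm d_\beta(u_0,u_*)$. Note that $u_*\in\II_\beta$. By Theorem \ref{tconv} or Theorem \ref{tzero}, if $\eta_0$ is small the solution exists on a fixed interval $(0,\tau)$. Its difference $e$ from $u_*$ satisfies $\|e\|_{X(0,\tau)}\le C\eta_0$.

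Take a smooth $\theta(t)$ equal to $1$ for $t\le\tau/3$ and to $0$ for $t\ge2\tau/3$. We seek $u=u_*+\theta e+v$, with $v=0$ for $t\le\tau/3$. Then $v$ must solve \eqref{evol} with
\[
h=-\beta\theta'e,\qquad F=-\theta'e+(\theta-\theta^2)B(e,e)-B(\theta e,v)-B(v,\theta e)-B(v,v).
\]
Both $h$ and $F$ vanish for $t\le\tau/3$. Since $\beta\partial_te=We-\D e$, the norm of $h$ in \eqref{estevol} is at most $C\eta_0$. With $m:=\|e^{\delta t}v\|_{X(\R)}$, estimate \eqref{bil} gives
\[
\|e^{\delta t}F\|_{Y(\R)}\le C\big(\eta_0+\eta_0m+m^2\big),
\]
and the corresponding bound for differences. By Proposition \ref{pevol}(II), for small $\eta_0$ the solution map is a contraction of a ball $m\le C\eta_0$ into itself. Its fixed point gives a global solution with the stated decay. By uniqueness, this is the solution of \eqref{ns}.\hfill$\square$

\end{document}
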